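\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{slashed}

\newcommand{\E}{{\cal E}}
\newcommand{\X}{{\cal X}}
\newcommand{\R}{{\cal R}}
\newcommand{\K}{{\cal K}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{The energy gap for composite fermions on a sphere and the Dirac operator with thin vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

The energy gap of composite fermions on a sphere is studied using the many-particle Dirac operator, with each electron carrying a vortex of $2k$ flux units and core radius $a$. There is no Landau level projection, no mean field approximation and no additional interaction. Point vortices do not lift the degeneracy of the lowest Landau level, but vortices with a core leave a unique zero mode at filling $\nu=\frac{1}{2k+1}$.

For $\nu=\frac13$ it is proved that a thin core of fixed radius gives a gap which survives the thermodynamic limit. In cyclotron units the gap is at least $a^2(\gamma-Ca^{1/4})/(e^2+1)$, where $C$ is independent of the size of the system and $\gamma$ is the gap of Haldane's pseudopotential, recently shown to exceed $\frac15$ on large spheres. The coefficient is optimal. For the other Laughlin fractions the gap is at least a size-independent multiple of $a^{4k-2}(\gamma-Ca)$.

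\end{abstract}

\maketitle

\section{Introduction}

Any theory of the fractional quantum Hall effect has to account for an energy gap that stays open as the number of electrons grows. Laughlin's wave functions \cite{Laughlin} are exact ground states of the pseudopotentials of Haldane \cite{Haldane} and of Trugman and Kivelson \cite{TK}, which act within the lowest Landau level. In Jain's picture \cite{Jain} the same fractions arise when electrons bind vortices and the resulting composite fermions fill a Landau level of their own.

Dolan and Hunter-McCabe \cite{DH} formulated the second picture in terms of the Dirac operator on a sphere. They attached a point vortex of $2k$ flux units to each electron, counted zero modes with the Atiyah-Singer index theorem, and argued that there is a unique gapped ground state at $\nu=\frac{1}{2k+1}$. The gap was carried over from the integer case and was not derived. Some care is needed here. A point vortex of even strength can be gauged away, as is familiar from Chern-Simons theory \cite{HLR}, and we shall see that no non-negative self-adjoint realisation of that Hamiltonian lifts the degeneracy. The vortices must have a core. The counting in \cite{DH} is then exact, and the zero modes take the form known from work on Pauli operators with attached flux \cite{AC,GMFRS,CLL,Lundholm}. The index theorem does not, however, say how far the next level is from zero. For smeared flux there are adiabatic and mean field arguments that a gap exists \cite{GW,HK}, but these are not proofs.

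Much more is now known about the projected problem. A size-independent gap for Haldane's Hamiltonian at $\nu=\frac13$ was established in \cite{OpenAI} and by Scheer and Khalaf \cite{SK}, and Gao \cite{Gao} raised the bound above $\frac15$. That gap is stable under weak projected one-body potentials \cite{OpenAI2} and under one-body deformations of the band \cite{LZ}. All of these results concern a single band. For unprojected Hamiltonians, Seiringer and Yngvason \cite{SY}, following \cite{LS}, showed that pseudopotentials emerge from scalar potentials of vanishing range. Their limit is taken at fixed particle number, and the difficulty of combining it with the thermodynamic limit is pointed out in \cite{Rougerie}.

In this paper the gap of the Dirac Hamiltonian itself, with all Landau levels present and with cores of radius $a$, is bounded below in terms of the pseudopotential gap $\gamma$. The main result, equation (\ref{eq:main}), is that for $k=1$ the lowest non-zero eigenvalue obeys
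\[ E_N(a)\ge \frac{a^2}{e^2+1}\bigl(\gamma-Ca^{1/4}\bigr)\]
for every particle number $N$ and every size of sphere, with a constant $C$ that depends on neither. Energies are in units of $\hbar\omega_c$ and lengths in units of $\sqrt2\,\ell_B$. Combined with \cite{Gao}, this proves that the model has a unique ground state at $\nu=\frac13$ and a gap in the thermodynamic limit, for every sufficiently small fixed $a>0$. The coefficient cannot be improved, equation (\ref{eq:sharp}). For $k\ge2$ we obtain the corresponding inequality (\ref{eq:general}), with the optimal power $a^{4k-2}$. It yields a thermodynamic gap at any fraction for which Haldane's Hamiltonian has one.

The obstacle is that the cores multiply the wave function by a product of singular pair factors. However small $a$ is, a large system contains many overlapping cores, so this product is not a small perturbation. We deal with it by moving clusters of overlapping particles to an auxiliary Fock space. The idea of transferring the Laughlin gap by losing particles to an auxiliary space is taken from Liu and Zhu \cite{LZ}, who treat a one-body weight with a linear loss channel. For a two-body weight we use the graph expansion of Mayer in the probabilistic form of Fortuin and Kasteleyn \cite{FK}, and construct a gapped Hamiltonian on the enlarged space.

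The paper is organised as follows. The Hamiltonian is defined in \S\ref{sec:Dirac}. In \S\ref{sec:ZeroModes} its zero modes are compared with those of the pseudopotential and upper bounds on the gap are given. Clusters are introduced in \S\ref{sec:Clusters} and the lower bound for general $k$ is derived in \S\ref{sec:Gap}. The sharp bound for $\nu=\frac13$ is obtained in \S\ref{sec:Third}, and \S\ref{sec:Conclusions} contains the conclusions. Two auxiliary estimates are proved in appendices.

\section{The Dirac operator with vortices \label{sec:Dirac}}

\subsection{The sphere}

Fix an integer $k\ge1$ and take a sphere of area $\pi Q$ enclosing a monopole of charge $m=-(Q+1)$, where $Q\ge2k$. Throughout, $C$ denotes a positive constant that depends only on $k$ and may change from line to line. The radius $a$ is assumed to be smaller than a constant that also depends only on $k$.

About any point $x$ there is a stereographic co-ordinate $z=\sqrt Q\tan(\theta/2)e^{i\phi}$. If $y$ has co-ordinate $z$ we write
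\[ s=s(x,y)=|z|^2,\qquad \rho=1+\frac sQ,\qquad dy=\rho^{-2}d^2z .\]
The geodesic distance $r=|x-y|$ satisfies $r\le\sqrt s$, and $r\ge\frac\pi4\sqrt s$ when $s\le1$.

Once the spin connection is included, a positive chirality spinor $\varphi$ is a section of the line bundle ${\cal O}(Q)$ \cite{DH}. In the holomorphic gauge it is represented by a function $\hat\varphi(z)$, and the relevant component $\bar D$ of the Dirac operator is given by
\[ |\varphi|=\rho^{-Q/2}|\hat\varphi|,\qquad |\bar D\varphi|=\rho^{1-Q/2}|\partial_{\bar z}\hat\varphi| .\]
On these spinors $-\frac{\hbar^2}{2M}\slashed D^2=\frac{2\hbar^2}{M}\bar D^\dagger\bar D$. We use $2\hbar^2/M$, the cyclotron energy for $Q$ flux quanta, as the unit of energy. The eigenvalues of $\bar D^\dagger\bar D$ are $n(n+Q+1)/Q$, so the projector $\Pi$ on to the lowest Landau level $U$ obeys
\begin{equation}
\|(1-\Pi)\varphi\|\le\|\bar D\varphi\| .\label{eq:LL}
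\end{equation}

An orthonormal basis $u_{x,l}$ of $U$, centred on $x$, is
\[ \hat u_{x,l}=\beta_lz^l,\qquad \beta_l^2=\frac{Q+1}{\pi Q^{l+1}}\binom Ql,\qquad l=0,\ldots,Q .\]
For $l\le2k$ we have $C^{-1}\le\beta_l\le C$ and\footnote{The left hand side is $(\sqrt Q\sin\frac\theta2)^l\cos^{Q-l}\frac\theta2\le r^le^{-(1-l/Q)r^2/2}$. This gives the bound for $Q\ge4k$, and for smaller $Q$ the distance $r$ is bounded.}
\begin{equation}
|z|^l\rho^{-Q/2}\le Ce^{-2|x-y|}.\label{eq:decay}
\end{equation}
In particular the kernel of $\Pi$, whose modulus is $\beta_0^2\rho^{-Q/2}$, has this decay.

\subsection{The Hamiltonian}

Let $\epsilon(x,y)$ be the rotationally invariant section represented by $z_x-z_y$, and put $\Delta=\prod_{i<j}\epsilon(x_i,x_j)$. The core of a vortex is described by
\begin{equation}
J(x,y)=\begin{cases}\left(\dfrac{a^2}{s}\,e^{s/a^2-1}\right)^{2k},& s<a^2,\\[2mm] 1,& s\ge a^2 .\end{cases}\label{eq:J}
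\end{equation}
Note that $J\ge1$. We write $x\sim y$ when $s(x,y)<a^2$. For a finite set $Z$ we put $J(y,Z)=\prod_{x\in Z}J(y,x)$, and $y\sim Z$ means that $y\sim x$ for some $x\in Z$.

A wave function $\chi$ for $N$ composite fermions is antisymmetric, and in each variable it is a section of ${\cal O}(Q')$ with $Q'=Q-2k(N-1)$. The Hamiltonian is
\begin{equation}
H_a=\sum_{i=1}^N{\cal D}_i^\dagger{\cal D}_i,\qquad {\cal D}_i=h\bar D_ih^{-1},\qquad h=\prod_{i<j}J(x_i,x_j)^{1/2}|\epsilon(x_i,x_j)|^{2k}.\label{eq:Ha}
\end{equation}
Conjugation by $h$ changes the magnetic field seen by particle $i$ by $-\nabla_i^2\ln h$. This restores the monopole of charge $m$ and adds, about each of the other particles, $2k$ units of opposing flux spread uniformly over the co-ordinate disc $|z|<a$. Thus $H_a$ is the sum of the squared Dirac operators, acting on positive chirality. Setting $J=1$ gives the point vortices of \cite{DH}.

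It is convenient to write $\chi=hf$ and $\Phi=\Delta^{2k}f$, so that $\Phi$ is a section of ${\cal O}(Q)$ in each variable. The norm and the energy become
\begin{equation}
\|\Phi\|_W^2=\int W|\Phi|^2,\qquad \E(\Phi)=\sum_i\int W|\bar D_i\Phi|^2,\qquad W=\prod_{i<j}J(x_i,x_j).\label{eq:form}
\end{equation}
Norms without the subscript are unweighted. Since $h$ is continuous and strictly positive, $H_a$ is elliptic and has discrete spectrum, and smooth $f$ are dense in its form domain. All lower bounds may therefore be proved for smooth $f$. The lowest non-zero eigenvalue of $H_a$ is denoted by $E_N(a)$.

\section{Zero modes \label{sec:ZeroModes}}

\subsection{The ground state}

By (\ref{eq:form}) the energy vanishes exactly when $f$ is holomorphic. The space $\K_N$ of zero modes therefore has dimension $\binom{Q'+1}{N}$, or zero if $Q'+1<N$, in agreement with the index computed in \cite{DH}. When $Q=(2k+1)(N-1)$ there is a single zero mode,
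\begin{equation}
\Phi=\Delta^{2k+1},\qquad \chi=\prod_{i<j}J(x_i,x_j)^{1/2}\,|\epsilon(x_i,x_j)|^{2k}\,\epsilon(x_i,x_j).\label{eq:ground}
\end{equation}
This coincides with the wave function of \cite{DH} whenever no particle lies inside the core of another.

\subsection{Haldane's Hamiltonian}

Let $P^{(l)}$ project a pair of lowest Landau level electrons on to total spin $Q-l$, and let
\[ H_0=\sum_{i<j}\ \sum_{l=1,3,\ldots,2k-1}P^{(l)}_{ij}.\]
Its zero modes in $\bigwedge^NU$ are the states divisible by $\Delta^{2k+1}$ \cite{Haldane}, so they too form the space $\K_N$. Let $\gamma_N$ be its lowest non-zero eigenvalue, for $2\le N\le Q+1$, and put
\[ \gamma=\min_N\gamma_N\le\gamma_2=1 .\]
Then $H_0^2\ge\gamma H_0$ for all particle numbers. The one recent result that we import is Theorem 1.1 of \cite{Gao}, which strengthens \cite{OpenAI} and rests on a certificate checked in exact arithmetic. In this normalisation it says that
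\begin{equation}
\liminf_{Q\to\infty}\gamma\ \ge\ 0.219\qquad\hbox{for }k=1.\label{eq:Gao}
\end{equation}
It will be used only at the end of \S\ref{sec:Third}.

Let $\psi(x)$ be the electron annihilation operator for all Landau levels, acting by $(\psi(x)\Phi)(\cdot)=\sqrt N\,\Phi(x,\cdot)$. Let $\psi(u)$ annihilate the orbital $u$, and let $\psi_0(x)=\beta_0\psi(u_{x,0})$ be the projected field.\footnote{Sections are treated as functions by choosing unit frames. The phases involved drop out of every formula.} The pair state $(z_1-z_2)^l$ centred on $x$ is a coherent state of spin $Q-l$. By Schur's lemma
\begin{equation}
H_0=\sum_l\int B_l(x)^\dagger B_l(x)\,dx ,\label{eq:B}
\end{equation}
where $B_l(x)$ is the annihilator of the normalised pair state, multiplied by $\sqrt{(2Q-2l+1)/\pi Q}$. It is a combination, with coefficients bounded by $C$, of the operators $\psi(u_{x,i})\psi(u_{x,l-i})$. Equation (\ref{eq:B}) defines $H_0$ on the Fock space of all Landau levels, where $H_0^2\ge\gamma H_0$ still holds.

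We shall also need the simpler operators $T_l(x)=\psi(u_{x,l})\psi_0(x)$. By rotational invariance $\int T_l^\dagger T_l$ is a non-negative combination of pair projectors. Taking a trace shows that the coefficient of $P^{(l)}$ is $\frac{Q+1}{2Q-2l+1}$ times the squared overlap of the normalised states $z_1^l-z_2^l$ and $(z_1-z_2)^l$. That overlap is at least $C^{-1}$, by the bounds on the $\beta_i$. Hence
\begin{equation}
H_0\le C\sum_{l=1,3,\ldots,2k-1}\int T_l^\dagger T_l\,dx,\qquad\hbox{and}\qquad H_0=\frac{2Q-1}{Q+1}\int T_1^\dagger T_1\,dx\quad\hbox{if }k=1.\label{eq:T}
\end{equation}

\subsection{Trial states}

In this subsection $N$ and $Q$ are held fixed. Take $F\in\bigwedge^NU$ and consider
\begin{equation}
\Phi=F\prod_{i<j}\eta\bigl(s(x_i,x_j)\bigr).\label{eq:trial}
\end{equation}
First let $\eta$ rise smoothly from $0$ at $s\le b^2$ to $1$ at $s\ge4b^2$, where $b\ge a$. Then $W=1$ on the support of $\Phi$, and $\Phi\to F$ as $b\to0$. The gradient of $\eta$ is $O(1/b)$ on an area $O(b^2)$, so $\E(\Phi)=O(b^{2l})$ if $F$ is divisible by $\Delta^l$.

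Every $F$ is divisible by $\Delta$. For point vortices we may let $b\to0$, so every $F$ is a limit of smooth states that avoid the coincidence points and whose energy tends to zero. A closed non-negative quadratic form is lower semi-continuous. Any non-negative self-adjoint realisation of the point vortex Hamiltonian therefore has at least $\binom{Q+1}{N}$ zero modes. This is why a core is needed.

For $a>0$ take $b=a$. If $N\ge2$ and $\K_N\ne0$, the states divisible by $\Delta^{2k-1}$ form a space strictly larger than $\K_N$. The min-max principle then gives
\begin{equation}
E_N(a)=O(a^{4k-2}).\label{eq:upper-k}
\end{equation}

When $k=1$ the best profile is
\begin{equation}
\eta(s)=\frac{a^2}{I}\int_0^s\frac{ds'}{s'^2J},\qquad I=a^2\int_0^\infty\frac{ds}{s^2J}=\frac{e^2+1}{2}.\label{eq:I}
\end{equation}
With this choice $f$ is Lipschitz, and $J\eta^2$ is bounded and tends to $1$, so $\|\Phi\|_W\to\|F\|$. The measure $a^{-2}sJ|\bar D\eta|^2dy$ has total mass $\pi/I$ and concentrates at $y=x$. At that point $|F(y,x,\ldots)|^2/s$ tends to $\beta_1^2|\langle u_{x,1},F(\cdot,x,\ldots)\rangle|^2$. Terms of $\E$ in which the derivatives fall on two different pairs are $O(a^4)$, because $\int|\epsilon|^2J^{1/2}|\bar D\eta|\,dy=O(a^2)$. Using (\ref{eq:T}),
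\begin{equation}
\lim_{a\to0}\frac{\E(\Phi)}{a^2}=\kappa\langle F,H_0F\rangle,\qquad
\kappa=\frac{\pi\beta_1^2}{I}\,\frac{Q+1}{2Q-1}=\frac{2(Q+1)^2}{(e^2+1)Q(2Q-1)} .\label{eq:kappa}
\end{equation}
Since $H_a$ and $H_0$ have the same number of zero modes, it follows that
\begin{equation}
\limsup_{a\to0}a^{-2}E_N(a)\le\kappa\gamma_N .\label{eq:upper-1}
\end{equation}
The remainder of the paper supplies lower bounds that are uniform in $N$ and $Q$.

\section{Clusters \label{sec:Clusters}}

\subsection{Removing the weight}

Write $J=1+w$ and expand $W$ as a sum over graphs on the particles, with a factor $w\ge0$ for each bond. After division by $W$ this is a probability distribution, in which bonds occur independently with probability $1-J^{-1}$. Its expectation is denoted by ${\bf E}$.

A cluster $G$ is a connected graph on the labels $1,\ldots,n$, together with positions $y_1,\ldots,y_n$. We put
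\[ \psi_G=\psi(y_1)\cdots\psi(y_n),\qquad \int dG=\sum_{n\ge1}\frac1{n!}\sum_{\rm graphs}\int dy_1\cdots dy_n\prod_{\rm bonds}w ,\]
and $\int'$ means that $n=1$ is omitted. The factors $\sqrt N$ in $\psi$ count the ways of choosing the particles of a cluster. Hence, for any $F\ge0$ that does not depend on the labelling,
\begin{equation}
\int F\,\|\psi_{G_1}\cdots\psi_{G_p}\Phi\|_W^2\,dG_1\cdots dG_p=\int W|\Phi|^2\;{\bf E}\sum F(G_1,\ldots,G_p),\label{eq:count}
\end{equation}
where the sum runs over ordered $p$-tuples of distinct components of the random graph.

Let $\#(y)$ be the number of components $G$ with $y\sim G$. Particles that are crowded together are very likely to be connected, and it is shown in appendix \ref{app:graphs} that
\begin{equation}
{\bf E}\,2^{\#(y)}\le C\label{eq:perc}
\end{equation}
for every configuration of any number of particles. This has two consequences,
\begin{gather}
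\sum_{p\ge0}\frac1{p!}\int\|\psi_{G_1}\cdots\psi_{G_p}\Phi\|_W^2\prod_i\one(y\sim G_i)\,dG_i\le C\|\Phi\|_W^2,\label{eq:perc1}\\
\sum_{x\in Z,\ x\sim y}\frac{1}{J(x,Z\setminus x)}\le C.\label{eq:perc2}
\end{gather}
The first follows from (\ref{eq:count}). The second holds because each term is the probability that $x$ is an isolated vertex.

Now introduce an auxiliary particle for each cluster with $n\ge2$, a boson if $n$ is even and a fermion if $n$ is odd. Its annihilation operator $c_G$ is canonically normalised with respect to $dG$, and graded-commutes with $\psi$ and $\psi^\dagger$. The enlarged Fock space carries the ordinary unweighted norm, and an auxiliary particle counts as $n$ electrons. Starting from the auxiliary vacuum, define
\[ V\Phi=\exp\Bigl(\int' c_G^\dagger\psi_G\,dG\Bigr)\Phi .\]
The series terminates, and $V$ preserves the number of electrons. Its squared norm is $\sum_p\frac1{p!}\int'\|\psi_{G_1}\cdots\psi_{G_p}\Phi\|^2$, which is the graph expansion of $\int W|\Phi|^2$. Thus
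\begin{equation}
\|V\Phi\|=\|\Phi\|_W,\qquad \psi V=V\psi,\qquad c_GV=V\psi_G .\label{eq:V}
\end{equation}
In particular $\|\psi(u)\Phi\|_W\le\|u\|\,\|\Phi\|_W$.

\subsection{Cluster operators in the lowest Landau level}

The operators $\psi_G$ are singular, but on zero modes they can be replaced by bounded ones. In appendix \ref{app:one} we construct, for each point $y$ and finite set $Z$, an orbital $g_{y,Z}\in U$ with two properties. The first is
\begin{equation}
|g_{y,Z}(x)|\le\tfrac12\lambda\,e^{-2|x-y|},\qquad \lambda^2=\frac{C_0}{J(y,Z)},\label{eq:g1}
\end{equation}
with $C_0$ depending only on $k$. For the second, let $\varphi$ be a smooth multiple of $\prod_{x\in Z'}\epsilon(\cdot,x)^{2k}$. Then there is a function $M$ such that, for all $Z\subset Z'$,
\begin{equation}
J(y,Z)\,|\varphi(y)-\langle g_{y,Z},\varphi\rangle|^2\le M(y),\qquad \int M\,dy\le C\int J(y,Z')|\bar D\varphi|^2dy .\label{eq:g2}
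\end{equation}
For empty $Z$ the orbital reproduces every holomorphic section, so $\psi(g_{y,\emptyset})=\psi_0(y)$.

Deleting a vertex $v$ from a cluster $G$ leaves components $G_1,\ldots,G_p$, and $\psi_G=\pm\psi(y_v)\psi_{G_1}\cdots\psi_{G_p}$. With the same signs, define recursively
\begin{equation}
A_G=\frac1n\sum_{v\in G}\pm\,\psi(g_{y_v,G-v})A_{G_1}\cdots A_{G_p},\label{eq:A}
\end{equation}
so that $A_G=\psi_0(y)$ when $n=1$. Unfolding the recursion expresses $A_G$ as an average of signed products of annihilation operators, one for each vertex. Let $\alpha_G^2$ be the corresponding average of the products of the factors $\lambda^2$.

Since $\int e^{-2|x-y|}dx\le\pi/2$, orbitals obeying (\ref{eq:g1}) satisfy $\|g\|\le\lambda$ and $|\langle g,g'\rangle|\le\lambda\lambda'e^{-|y-y'|}$. The Leibniz rule for the graded commutator, and the Cauchy-Schwarz inequality for the averages, give
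\begin{equation}
\begin{gathered}
\|A_G\|\le\alpha_G,\qquad \|[A_G,A_{G'}^\dagger\}\|\le\alpha_G\alpha_{G'}\sum_{i,j}e^{-|y_i-y_j'|},\\
\|[B_l(x),A_G^\dagger]\|\le C\alpha_G\sum_ie^{-|x-y_i|},
\end{gathered}\label{eq:comm}
\end{equation}
where the last bound also uses (\ref{eq:decay}).

The factor $1/J$ in (\ref{eq:g1}) cancels the singular bond weights. To see this let $S$ be the sum of $\alpha_G^2\prod w$ over all connected graphs on given points. Summing over the non-empty sets of bonds from $v$ to a component with vertex set $Z_i$ gives $J(y_v,Z_i)-1$, which is at most $J(y_v,Z_i)\one(y_v\sim Z_i)$. So
\[ S\le\frac{C_0}{n}\sum_v\sum_{\{Z_i\}}\prod_i\one(y_v\sim Z_i)\,S(Z_i),\]
the inner sum being over partitions of the other points. By induction $S\le C_0^nt$, where $t$ is the number of spanning trees whose edges all satisfy $y_i\sim y_j$. Indeed, joining spanning trees of the blocks to $v$ by one edge each produces distinct spanning trees of the whole set. There are $n^{n-2}$ labelled trees and each edge confines a point to an area at most $\pi a^2$. For any function $F\ge0$ on the sphere, therefore,
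\begin{equation}
\int' n^2\alpha_G^2\sum_iF(y_i)\,dG\le\sum_{n\ge2}\frac{n^{n+1}}{n!}C_0^n(\pi a^2)^{n-1}\int F\le Ca^2\int F .\label{eq:small}
\end{equation}

\subsection{The error in the replacement}

Put $X_G=\psi_G-A_G$ and
\[ \X=\int n\,\|X_G\Phi\|_W^2\,dG ,\]
which is finite by (\ref{eq:count}) and (\ref{eq:small}). We show that $\X$ is controlled by the energy.

Apply the Cauchy-Schwarz inequality to the average in (\ref{eq:A}). Then write the integral over $G$ and the sum over $v$ as an integral over $y=y_v$ and over the components of $G-v$, whose union we call $Z$. The bonds at $v$ are summed as before. The result is $\X\le2\X_1+2C_0\X_2$, where
\begin{align*}
\X_1&=\int dy\sum_p\frac1{p!}\int J(y,Z)\bigl\|\bigl(\psi(y)-\psi(g_{y,Z})\bigr)\psi_{G_1}\cdots\psi_{G_p}\Phi\bigr\|_W^2\prod_i\one(y\sim G_i)\,dG_i,\\
\X_2&=\int dy\sum_p\frac1{p!}\int\bigl\|\bigl(\psi_{G_1}\cdots\psi_{G_p}-A_{G_1}\cdots A_{G_p}\bigr)\Phi\bigr\|_W^2\prod_i\one(y\sim G_i)\,dG_i .
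\end{align*}
In $\X_2$ the factor $J(y,Z)$ has cancelled against $\|g_{y,Z}\|^2$.

For $\X_1$ fix the positions $Z'$ of the other $N-1$ particles and put $\varphi=\Phi(\cdot,Z')$. The counting in (\ref{eq:count}) turns the sum over $p$ into a sum over the $2^{\#(y)}$ sets of components near $y$, for the random graph on $Z'$. Each term is bounded by (\ref{eq:g2}), so (\ref{eq:perc}) gives
\[ \X_1\le CN\int dZ'\,W(Z')\int J(y,Z')|\bar D\varphi|^2dy=C\E(\Phi).\]

For $\X_2$ write the difference of products as
\[ \sum_{i=1}^pA_{G_1}\cdots A_{G_{i-1}}X_{G_i}\psi_{G_{i+1}}\cdots\psi_{G_p}.\]
The factors may be reordered, at the cost of a sign. Squaring costs a factor $p$, and $\frac{p}{p!}\le\frac{1}{(i-1)!\,(p-i)!}$, so the sums over the two groups of clusters decouple. Each factor $A$ contributes $\int\one(y\sim G)\alpha_G^2\,dG\le Ca^2\le1$, and together they contribute at most $e$. The factors $\psi$ are summed by applying (\ref{eq:perc1}) to the vector $X_{G_i}\Phi$. Therefore
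\[ \X_2\le C\int dG\,\|X_G\Phi\|_W^2\int\one(y\sim G)\,dy\le Ca^2\X .\]
For small $a$ this term can be absorbed on the left, and we conclude that
\begin{equation}
\X\le C\E(\Phi).\label{eq:X}
\end{equation}

\section{The energy gap \label{sec:Gap}}

\subsection{An auxiliary Hamiltonian}

On the enlarged Fock space define
\[ L_G=\begin{cases}\psi(y)-\psi_0(y),& n=1,\\ \sqrt n\,(c_G-A_G),& n\ge2,\end{cases}\qquad H_1=\int L_G^\dagger L_G\,dG,\qquad \widehat H=H_0+H_1 .\]
The operator $\widehat H$ conserves the number of electrons and is bounded when that number is fixed. By (\ref{eq:V}), $L_GV=\sqrt n\,VX_G$, so that
\begin{equation}
\langle V\Phi,H_1V\Phi\rangle=\X\le C\E(\Phi).\label{eq:H1}
\end{equation}

The zero modes of $\widehat H$ with $N$ electrons are exactly $V\K_N$. These states have zero energy, by (\ref{eq:V}) and (\ref{eq:H1}). Conversely, let $\Xi$ be a zero mode. The equations $c_G\Xi=A_G\Xi$ determine $\Xi$ recursively from its component with no auxiliary particles. That component lies in the lowest Landau level and is annihilated by $H_0$, so it belongs to $\K_N$. There can therefore be no further zero modes.

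To find the gap we compare $\widehat H^2$ with $\widehat H$, as in \cite{Knabe}. Denote the operators $B_l(x)$ and $L_G$ collectively by $Y_\sigma$. They contain only annihilation operators and so graded-commute with each other. Hence, for any state $\Xi$,
\[ \|\widehat H\Xi\|^2=\iint\langle Y_\sigma\Xi,[Y_\sigma,Y_{\sigma'}^\dagger\}Y_{\sigma'}\Xi\rangle\,d\sigma\,d\sigma'+\iint\|Y_\sigma Y_{\sigma'}\Xi\|^2d\sigma\,d\sigma' .\]
Write $\langle\,\cdot\,\rangle$ for $\langle\Xi,\cdot\,\Xi\rangle$. The terms that involve only $B$'s add up to $\|H_0\Xi\|^2\ge\gamma\langle H_0\rangle$. The bracket between two operators with $n=1$ is the kernel of $1-\Pi$, and their brackets with all the other operators vanish. These terms and those from $[c_G,c_{G'}^\dagger\}$ together contribute at least $\langle H_1\rangle$.

The remaining brackets are those in (\ref{eq:comm}). Define a density $\tau$ on the sphere by
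\[ \int\tau F=\int'\sqrt n\,\alpha_G\|L_G\Xi\|\sum_iF(y_i)\,dG .\]
The Cauchy-Schwarz inequality and (\ref{eq:small}) give $\int\tau^2\le Ca^2\langle H_1\rangle$. The kernel $e^{-|x-y|}$ defines an operator of norm at most $2\pi$. So the terms with two $A$'s are bounded by $Ca^2\langle H_1\rangle$, and those with one $A$ and one $B$ by $Ca\langle H_0\rangle^{1/2}\langle H_1\rangle^{1/2}$. Of the non-negative terms not yet used we keep the mixed ones, and find
\begin{equation}
\|\widehat H\Xi\|^2\ge(\gamma-Ca)\langle\widehat H\rangle+2\sum_l\int\langle B_l(x)\Xi,H_1B_l(x)\Xi\rangle\,dx .\label{eq:square}
\end{equation}
In particular $\widehat H\ge\gamma-Ca$ on the orthogonal complement of $V\K_N$.

\subsection{The pair energy}

It remains to bound $\langle V\Phi,H_0V\Phi\rangle$ by the energy. Let $\widetilde T_l(x)=\psi(u_{x,l})\psi(x)$. It differs from $T_l$ by $\psi(u_{x,l})(\psi-\psi_0)(x)$, so (\ref{eq:X}) gives
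\begin{equation}
\int\|(\widetilde T_l-T_l)\Phi\|_W^2\,dx\le C\E(\Phi).\label{eq:TT}
\end{equation}
If $Z$ denotes the positions of $N-1$ particles and $\varphi=\Phi(\cdot,Z)$, then
\begin{equation}
\int\|\widetilde T_l\Phi\|_W^2\,dx=N\int dZ\,W(Z)\sum_{x\in Z}\frac{|\langle u_{x,l},\varphi\rangle|^2}{J(x,Z\setminus x)} .\label{eq:pair}
\end{equation}

Use the co-ordinate centred on $x\in Z$. The function
\[ q_l(s)=\rho^{-Q-1}\sum_{i=0}^l\binom{Q+1}{i}\Bigl(\frac sQ\Bigr)^i\qquad\hbox{satisfies}\qquad q_l'=-\pi\beta_l^2s^l\rho^{-Q-2}.\]
For $l<2k$ the quotient $\hat\varphi/z^{l+1}$ is smooth, and $q_l\hat\varphi/z^{l+1}=O(|z|^{l-Q-3})$ at infinity. We can therefore integrate by parts with no boundary term,
\[ \langle u_{x,l},\varphi\rangle=\frac1{\pi\beta_l}\int\frac{q_l}{z^{l+1}}\,\partial_{\bar z}\hat\varphi\,d^2z ,\]
which implies
\begin{equation}
|\langle u_{x,l},\varphi\rangle|\le\int\Gamma_l(x,y)|\bar D\varphi(y)|\,dy,\qquad \Gamma_l=\frac{q_l\,\rho^{Q/2+1}}{\pi\beta_l|z|^{l+1}} .\label{eq:Gamma}
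\end{equation}
Inside the core $J^{1/2}\ge e^{-k}(a/|z|)^{l+1}$. Together with (\ref{eq:decay}) this gives
\[ \Gamma_l\le CJ^{1/2}\omega_l,\qquad \omega_l(x,y)=(r+a)^{-l-1}e^{-r}.\]
With $\Omega_l=\int\omega_l\,dy$, the Cauchy-Schwarz inequality yields
\[ |\langle u_{x,l},\varphi\rangle|^2\le C\Omega_l\int\omega_l(x,y)J(y,Z)|\bar D\varphi|^2dy .\]
Now $\omega_l(x,y)\le Ca^{-2}\int_{x'\sim x}\omega_l(x',y)\,dx'$, so (\ref{eq:perc2}) shows that
\[ \sum_{x\in Z}\frac{\omega_l(x,y)}{J(x,Z\setminus x)}\le Ca^{-2}\Omega_l .\]
The expression (\ref{eq:pair}) is thus at most $Ca^{-2}\Omega_l^2\,\E(\Phi)$. Here $\Omega_1\le C|\ln a|$, and $\Omega_l\le Ca^{1-l}$ for $l\ge3$. Combining this with (\ref{eq:T}), (\ref{eq:H1}) and (\ref{eq:TT}),
\begin{equation}
\langle V\Phi,\widehat HV\Phi\rangle\le C\bigl(a^{2-4k}+a^{-2}\ln^2a\bigr)\E(\Phi).\label{eq:crude}
\end{equation}

If $\Phi$ is orthogonal to $\K_N$ in the weighted inner product then $V\Phi$ is orthogonal to $V\K_N$, because $V$ is an isometry. The left hand side of (\ref{eq:crude}) is then at least $(\gamma-Ca)\|\Phi\|_W^2$. We have proved that, for $k\ge2$ and for all $N$ and $Q$,
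\begin{equation}
E_N(a)\ge C^{-1}a^{4k-2}(\gamma-Ca).\label{eq:general}
\end{equation}
By (\ref{eq:upper-k}) the power of $a$ is the best possible.

\section{Filling fraction $\frac13$ \label{sec:Third}}

For $k=1$ the bound (\ref{eq:crude}) already gives a uniform gap, but it loses a factor $\ln^2a$ and does not identify the constant. Both defects are removed by treating isolated pairs exactly, in the spirit of Dyson's argument for the Bose gas \cite{Dyson,SY}, and showing that the other pairs are unimportant.

Put $b=\sqrt a$ and $B=B_1$. Let $\Theta(x)$ project on to configurations with no electron, whether free or in an auxiliary cluster, within a distance $b$ of $x$. It is multiplication by a function of the positions, so $\Theta V=V\Theta$. Define the quadratic form
\[ \R(\Xi)=\int\|(1-\Theta(x))B(x)\Xi\|^2dx,\qquad 0\le\R(\Xi)\le\langle\Xi,H_0\Xi\rangle .\]

First consider $\int\|\Theta\widetilde T_1\Phi\|_W^2\,dx$. It is given by (\ref{eq:pair}), with the sum restricted to those $x$ that are at least a distance $b$ from the rest of $Z$. Split the integral (\ref{eq:Gamma}) at $r=b/2$. The inner discs are disjoint, and on each of them (\ref{eq:I}) gives
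\[ \int_{r<b/2}\frac{\Gamma_1^2}{J}\,dy\le\frac{1+Cb^2}{\pi\beta_1^2}\int_0^\infty\frac{ds}{s^2J}=\frac{(1+Cb^2)I}{\pi\beta_1^2a^2}.\]
By the Cauchy-Schwarz inequality the inner parts contribute at most this number times $\E(\Phi)$. For the outer parts we have $\Gamma_1\le C(r+b)^{-2}e^{-r}$, and a disc of radius $b$ contains at most $C$ of the points $x$. The argument of \S\ref{sec:Gap}, with $b$ in place of $a$, bounds their contribution by $Cb^{-2}\ln^2b\;\E(\Phi)$. Adding these two pieces and (\ref{eq:TT}) with the triangle inequality, and using (\ref{eq:T}) and (\ref{eq:kappa}), we obtain
\begin{equation}
\langle V\Phi,H_0V\Phi\rangle-\R(V\Phi)\le\frac{1+C\sqrt a\,|\ln a|}{\kappa a^2}\,\E(\Phi).\label{eq:Dyson}
\end{equation}

Next we estimate $\R$ for an arbitrary state $\Xi$. When the configuration of the remaining electrons is fixed, $|B(x)\Xi|$ is the modulus of a holomorphic section of ${\cal O}(2Q-2)$ in the variable $x$. The mean value inequality then gives
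\[ |B(x)\Xi|^2\le C\int_{|x-x'|<1}|B(x')\Xi|^2dx' .\]
Each electron excludes an area at most $\pi b^2$, so
\[ \R(\Xi)\le Cb^2\int\langle B(x)\Xi,{\cal N}_xB(x)\Xi\rangle\,dx ,\]
where ${\cal N}_x$ counts the electrons within a distance $2$ of $x$. In this number operator substitute $\psi=\psi_0+L_G$ for free electrons and $c_G=A_G+L_G/\sqrt n$ for clusters. Since $\|\psi_0(y)\|=\beta_0$, equation (\ref{eq:small}) shows that ${\cal N}_x\le C+2H_1$. The last term of (\ref{eq:square}) now gives
\begin{equation}
\R(\Xi)\le Ca\bigl(\langle\Xi,\widehat H\Xi\rangle+\|\widehat H\Xi\|^2\bigr).\label{eq:R}
\end{equation}

Let $0<\delta<1$ and decompose $\Xi=\Xi_<+\Xi_>$, according as the spectrum of $\widehat H$ is below or above $1/\delta$. Use (\ref{eq:R}) for the first part and $\R\le\widehat H$ for the second. With subscripts denoting expectation values in the two parts,
\[ \R(\Xi)\le(1+\delta^{-1})\R(\Xi_<)+(1+\delta)\R(\Xi_>)\le\frac{C_1a}{\delta^2}\langle\widehat H\rangle_<+(1+\delta)\langle\widehat H\rangle_> ,\]
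where $C_1$ is a constant. Choose $\delta=(C_1a)^{1/3}$. If $\Xi$ is orthogonal to $V\K_N$ then, because $\gamma\le1$,
\[ (1+2\delta)\langle\widehat H\rangle-\R(\Xi)\ \ge\ \langle\widehat H\rangle_<+\delta\langle\widehat H\rangle_>\ \ge\ (\gamma-Ca)\|\Xi\|^2 .\]
Finally take $\Xi=V\Phi$, with $\Phi$ orthogonal to $\K_N$. The left hand side is the sum of $\langle H_0\rangle-\R$, $\langle H_1\rangle$ and $2\delta\langle\widehat H\rangle$. By (\ref{eq:Dyson}), (\ref{eq:H1}) and (\ref{eq:crude}) it is at most
\[ \frac{1+Ca^{1/3}\ln^2a}{\kappa a^2}\,\E(\Phi).\]
This proves the main result. For $k=1$, all $N$ and all $Q\ge2$,
\begin{equation}
E_N(a)\ \ge\ \kappa a^2\bigl(\gamma-Ca^{1/4}\bigr),\qquad \kappa=\frac{2(Q+1)^2}{(e^2+1)Q(2Q-1)}\ge\frac1{e^2+1}.\label{eq:main}
\end{equation}

The upper bound (\ref{eq:upper-1}) matches (\ref{eq:main}). For any $Q_0\ge2$ the two together give
\begin{equation}
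\lim_{a\to0}\ \frac1{a^2}\inf_{Q\ge Q_0}\ \inf_NE_N(a)=\inf_{Q\ge Q_0}\kappa\gamma ,\label{eq:sharp}
\end{equation}
where the infimum over the size of the system is taken before the vortices are made thin.

Now apply (\ref{eq:Gao}). There are constants $a_0>0$ and $Q_0$ such that
\begin{equation}
E_N(a)\ge\frac{a^2}{5(e^2+1)}\qquad\hbox{for all } 0<a\le a_0,\ Q\ge Q_0\hbox{ and all }N.\label{eq:final}
\end{equation}
In physical units, for a core of radius $a_{\rm core}$, this is
\[ \Delta E\ge\frac{\hbar\omega_c}{10(e^2+1)}\left(\frac{a_{\rm core}}{\ell_B}\right)^2 .\]
When $Q=3(N-1)$ it is the gap above the unique ground state (\ref{eq:ground}). With fewer electrons it is the gap above the whole space of quasi-hole zero modes. With more electrons there are no zero modes, and (\ref{eq:final}) bounds the ground state energy itself, so the charge gap at $\nu=\frac13$ also stays open.

\section{Conclusions \label{sec:Conclusions}}

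The Dirac operator description of composite fermions has been shown to give a gapped fractional quantum Hall state at $\nu=\frac13$, provided the vortices are thin but not point-like. The index theorem fixes the number of zero modes and the cores supply the energy scale. No interaction is needed beyond the coupling to the attached flux which is already contained in the square of the Dirac operator. The gap is smaller than the cyclotron energy by a factor proportional to the area of a core, and (\ref{eq:sharp}) determines its leading coefficient, minimised over particle numbers and system sizes, in terms of the pseudopotential gap.

For $\nu=\frac15,\frac17,\ldots$ the inequality (\ref{eq:general}) is unconditional, but it gives a thermodynamic gap only if $\gamma$ stays positive as $Q\to\infty$. To our knowledge that has not been established for $k\ge2$, and it is not proved here. We have also not evaluated $a_0$, and the threshold $Q_0$ taken from \cite{Gao} is not explicit.

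A natural next question is whether the gap at $\nu=\frac13$ stays open as the cores grow to the size of the inter-particle spacing. That would connect the Laughlin state to the mean field picture along the lines proposed in \cite{GW}, but it lies outside the range of the cluster estimates used here.

\appendix

\section{One electron in the field of the vortices \label{app:one}}

Here we construct the orbitals $g_{y,Z}$ and prove (\ref{eq:g1}) and (\ref{eq:g2}). Coincident points have measure zero and are ignored. The constants must not grow with the number of cores that cover $y$.

Let $x'\sim y$. Let $\zeta=z/a$ be the rescaled co-ordinate centred on $x'$, and let $t$ be its value at $y$, so that $|t|<1$. The meromorphic function
\[ R_{x'}=\frac t\zeta\bigl(1-|t|^2+\bar t\zeta\bigr)\]
equals $1$ at $y$, and its only singularity on the sphere is a simple pole at $x'$. We have
\[ \bigl|1-|t|^2+\bar t\zeta\bigr|^2=1+|\zeta|^2-|t|^2-(1-|t|^2)|\zeta-t|^2\le1+|\zeta|^2-|t|^2 .\]
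The last expression is at most $e^{|\zeta|^2-|t|^2}$, and for $|\zeta|\ge1$ it is at most $|\zeta|^2e^{1-|t|^2}$. Comparison with (\ref{eq:J}) shows that, for every $x$,
\[ |R_{x'}(x)|^{4k}J(y,x')\le J(x,x').\]
Let $Z_y$ be the set of $x'\in Z$ with $x'\sim y$, and put $R=\prod_{x'\in Z_y}R_{x'}^{2k}$. Then
\begin{equation}
R(y)=1,\qquad |R(x)|^2J(y,Z)\le J(x,Z_y).\label{eq:Rbound}
\end{equation}

Now use the co-ordinate $z$ centred on $y$, and fix a smooth radial cut-off $\eta$ equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge1$. On this disc $\rho^{Q+2}\le C$. If $\varphi$ is as in (\ref{eq:g2}) then $R\hat\varphi$ is smooth, and the Cauchy-Pompeiu formula reads
\[ \hat\varphi(0)=-\frac1\pi\int\frac{R\,\partial_{\bar z}\eta}{z}\,\hat\varphi\,d^2z-\frac1\pi\int\frac{\eta R}{z}\,\partial_{\bar z}\hat\varphi\,d^2z .\]
Write the first term as $\langle\tilde g,\varphi\rangle$ and define $g_{y,Z}=\Pi\tilde g$. The section $\tilde g$ is supported in $\frac12\le|z|\le1$, where $J(x,Z_y)=1$ if $a\le\pi/16$. So $|\tilde g|\le CJ(y,Z)^{-1/2}$ by (\ref{eq:Rbound}), and the decay of the kernel of $\Pi$ gives (\ref{eq:g1}).

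The difference $\varphi(y)-\langle g_{y,Z},\varphi\rangle$ is the sum of $\langle\tilde g,(1-\Pi)\varphi\rangle$ and the second term of the formula. We use (\ref{eq:Rbound}), the inequality $J(x,Z_y)\le J(x,Z')$, and the Cauchy-Schwarz inequality with the integrable weight $1/|z|$. This gives the first part of (\ref{eq:g2}), with
\[ M(y)=C\int_{|z|<1}\left(|(1-\Pi)\varphi(x)|^2+\frac{J(x,Z')|\bar D\varphi(x)|^2}{|z|}\right)dx ,\]
which does not depend on $Z$. The second part follows on integrating over $y$ and using (\ref{eq:LL}).

\section{Counting clusters \label{app:graphs}}

To prove (\ref{eq:perc}), divide the disc $\{x:x\sim y\}$ into at most $C$ cells, in each of which any two points have $s\le a^2/4$. Within a cell $J\ge(4e^{-3/4})^2>2$, so each bond is absent with probability at most $\frac12$. Discarding all bonds except those inside the cells can only increase the number of components that meet the disc. The cells are then independent, and it is enough to treat one of them.

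Suppose the cell contains $n$ points, which form $p$ components. The union of the $\lfloor p/2\rfloor$ smallest components has some size $i$ with $\lfloor p/2\rfloor\le i\le n/2$, and it has no bond to the other points of the cell. Thus $2^p\le2\cdot4^i$. A given set of $i\le n/2$ points has no such bond with probability at most $2^{-i(n-i)}\le2^{-in/2}$. Hence
\[ {\bf E}\,2^p\le2\sum_{i\ge0}\binom ni\bigl(4\cdot2^{-n/2}\bigr)^i\le2\exp\bigl(4n\,2^{-n/2}\bigr),\]
which is bounded independently of $n$.

\begin{thebibliography}{99}

\bibitem{Laughlin} R.~B.~Laughlin, Phys. Rev. Lett. {\bf 50} (1983) 1395.

\bibitem{Haldane} F.~D.~M.~Haldane, Phys. Rev. Lett. {\bf 51} (1983) 605.

\bibitem{TK} S.~A.~Trugman and S.~Kivelson, Phys. Rev. B {\bf 31} (1985) 5280.

\bibitem{Jain} J.~K.~Jain, Phys. Rev. Lett. {\bf 63} (1989) 199.

\bibitem{DH} B.~P.~Dolan and A.~Hunter-McCabe, {\it Ground state wave functions for the quantum Hall effect on a sphere and the Atiyah-Singer index theorem}, arXiv:2001.02208.

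\bibitem{HLR} B.~I.~Halperin, P.~A.~Lee and N.~Read, Phys. Rev. B {\bf 47} (1993) 7312.

\bibitem{AC} Y.~Aharonov and A.~Casher, Phys. Rev. A {\bf 19} (1979) 2461.

\bibitem{GMFRS} S.~M.~Girvin, A.~H.~MacDonald, M.~P.~A.~Fisher, S.-J.~Rey and J.~P.~Sethna, Phys. Rev. Lett. {\bf 65} (1990) 1671.

\bibitem{CLL} M.~Y.~Choi, C.~Lee and J.~Lee, Phys. Rev. B {\bf 46} (1992) 1489.

\bibitem{Lundholm} D.~Lundholm, {\it Many-anyon trial states}, arXiv:1608.05067.

\bibitem{GW} M.~Greiter and F.~Wilczek, Mod. Phys. Lett. B {\bf 4} (1990) 1063.

\bibitem{HK} T.~H.~Hansson and S.~A.~Kivelson, {\it Mean field theories of quantum Hall liquids justified: variations on the Greiter-Wilczek theme}, in {\it Frank Wilczek: 50 Years of Theoretical Physics} (World Scientific, 2022).

\bibitem{OpenAI} OpenAI, {\it A Fock-space inequality and the Laughlin spectral gap}, preprint (2026), github.com/openai/math.

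\bibitem{SK} M.~G.~Scheer and E.~Khalaf, {\it A hierarchy of exact lower bounds on the Laughlin spectral gap}, arXiv:2610.18854.

\bibitem{Gao} Q.~Gao, {\it Improving the lower bound on the Laughlin gap: an SDP search}, arXiv:2610.12700.

\bibitem{OpenAI2} OpenAI, {\it Uniform stability of the spherical Laughlin gap}, preprint (2026), github.com/openai/math.

\bibitem{LZ} Y.~Liu and Z.~Zhu, {\it Bounding the Laughlin gap from quantum geometry and two-particle energies}, arXiv:2611.17871.

\bibitem{SY} R.~Seiringer and J.~Yngvason, {\it Emergence of Haldane pseudo-potentials in systems with short-range interactions}, arXiv:2001.07144.

\bibitem{LS} M.~Lewin and R.~Seiringer, J. Stat. Phys. {\bf 137} (2009) 1040.

\bibitem{Rougerie} N.~Rougerie, {\it On the stability of Laughlin's fractional quantum Hall phase}, arXiv:2208.02619.

\bibitem{FK} C.~M.~Fortuin and P.~W.~Kasteleyn, Physica {\bf 57} (1972) 536.

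\bibitem{Knabe} S.~Knabe, J. Stat. Phys. {\bf 52} (1988) 627.

\bibitem{Dyson} F.~J.~Dyson, Phys. Rev. {\bf 106} (1957) 20.

\end{thebibliography}

\end{document}
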